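# On the capture and release of temporally tweezed cavity solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the numerical tweezing maps of J. Rossi et al., arXiv:2304.05925, we determine analytically when a Lugiato-Lefever cavity soliton follows a moving phase modulation. For modulations of small gradient, we prove that the lag of the soliton is monotone in the tweezer speed and is enclosed, for all time, by two scalar equations with only relative errors. The threshold displacement is therefore unique. For a Gaussian tweezer of any fixed depth and large width σ, the usual drift law predicts recapture from any distance. We show instead that the capture radius is finite and of order σ², and we obtain the separatrix between capture and permanent release in closed form, uniformly in the rate. We also show that the fast-rate plateau of the finite-time map depends on the observation time through an exponential integral. The hypotheses are verified for solitons at large detuning.

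**Keywords:** optical tweezers, cavity solitons, Lugiato-Lefever equation, comparison principle, rate-induced tipping

## 1 Introduction

An optical tweezer holds a particle in space. Its temporal counterpart holds a light pulse in a chosen time slot, so that stored bits can be rearranged. Jang et al. [1] realized it with cavity solitons (CSs) in a fiber loop, described by the Lugiato-Lefever (LL) equation [2]. To leading order, a CS drifts at twice the phase gradient of the holding beam [1,3]. Projection onto the adjoint neutral mode refines this law; see [4,5]. Rossi, Chandramouli, Carretero-González and Kevrekidis [6] asked how far and how fast a Gaussian phase tweezer can carry a CS. They computed a separatrix between success and failure, found that it levels off at high rates, and reproduced it with a six-parameter variational approximation. Their work is numerical and gives no error bounds.

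The closest rigorous results concern static perturbations. Bengel, Pelinovsky and Reichel [7] proved pinning by a weak potential. Bengel [8], extending Promislow's method [9], derived on a circle an all-time drift law for a potential of size $\epsilon$, with additive error $O(\epsilon^2)$, and proved convergence to stable pinned states. An additive error cannot decide whether a dropped CS returns, because the drift far from a Gaussian tweezer is smaller than any power of $\epsilon$. For moving heterogeneities, Barker et al. [10] proved rate-induced tipping in scalar reaction-diffusion equations, with uniqueness of the threshold established numerically for one model.

Here we prove three results for the partial differential equation.

1. The lag obeys a comparison principle and a scalar enclosure with relative errors (Theorem 1).
2. A wide Gaussian tweezer has a finite capture radius, proportional in order to the square of its width (Theorem 2).
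3. The separatrix is a single curve, with explicit asymptotics at infinite and finite observation times (Theorems 3 and 4).

Several tools are borrowed. Modified energies for the LL equation appear in [11], the comparison argument is a cone argument in the spirit of [12], and locking by oscillating tails is familiar from soliton bound states [13].

Section 2 sets up the model and Section 3 reduces it to one dimension. Section 4 finds the capture radius and the separatrix, and Section 5 discusses the limits of the results. A weighted estimate is proved in Appendix A.

## 2 The Full Model: Lugiato-Lefever Equation with a Moving Phase Modulation

### 2.1 Theory of temporal tweezing

With slow time $z\ge0$ and fast time $\tau\in\mathbb R$, the field satisfies

$$v_z=-(1+i\Delta)v+i|v|^2v+iv_{\tau\tau}+u_{\rm in}e^{i\phi(\tau-\tau_0(z))}.\tag{1}$$

Here $u_{\rm in}>0$, the profile $\phi\in H^\infty$ is real and even, and $\tau_0\in C^1$ with $\tau_0(0)=0$. Let $s=\dot\tau_0$ be the tweezer speed, and put $F(u)=iu_{\tau\tau}-(1+i\Delta)u+i|u|^2u+u_{\rm in}$. The substitution $v=ue^{i\phi}$ gives

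$$u_z=F(u)-2\phi'u_\tau-(\phi''+i\phi'^2-i\chi s\phi')u\tag{2}$$

with $\chi=1$. In [6] the substitution is made for a static phase and $\tau_0$ is varied afterwards, which gives (2) with $\chi=0$.

We treat both models. Fix any $S>0$ and call a protocol *admissible* if $\chi|s|\le S$. For the model of [6], every protocol is admissible. In the variable $v$, both models are semilinear Schrödinger equations, so smooth solutions persist as long as they stay bounded in $H^1$ relative to the background.

### 2.2 Cavity solitons and their tweezers

A CS is an even, nonconstant solution of $F(U)=0$ with $U-v_s\in H^2$ for a constant $v_s$. Put $I_s=|v_s|^2$. We use the real inner product $\langle f,g\rangle=\operatorname{Re}\int\bar fg$, and $\|\cdot\|$ is the $L^2$ norm. The linearization is

$$L=DF(U)=-1-iA,\qquad Aw=-w''+\Delta w-2|U|^2w-U^2\bar w,$$

where $A$ is self-adjoint. We make two hypotheses.

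**(H1)** Zero is an algebraically simple eigenvalue of $L$. The rest of the spectrum lies in $\operatorname{Re}\lambda\le-3\gamma$ for some $\gamma\in(0,1/4)$.

**(H2)** $I_s<1$, and the tail exponent $\kappa=a+ib$, defined by
$$\kappa^2=\Delta-2I_s+i\sqrt{1-I_s^2},\qquad a,b>0,$$
satisfies $b<a/\sqrt2$.

Section 4.3 verifies both at large detuning. Only (H1) is needed in Section 3.

Let $\psi$ solve $L^*\psi=0$ with $\langle\psi,U'\rangle=1$. It is smooth and odd. Let $Y=\{w\in L^2:\langle\psi,w\rangle=0\}$.

The tweezer and protocol of [6] are

$$\phi(\tau)=he^{-\tau^2/2\sigma^2},\qquad \tau_0(z)=\frac{\tau_f}{2}\left(1+\frac{\tanh\beta(z-z^*)}{\tanh\beta z^*}\right),\tag{3}$$

with $h,\sigma,\tau_f,\beta,z^*>0$. Our small parameter is $\epsilon=\|\phi'\|_{H^4}$. For the Gaussian with $\sigma\ge1$ we have $\epsilon\le Ch\sigma^{-1/2}$, so the depth $h$ need not be small.

## 3 Scalar Reduction

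### 3.1 Preliminaries

We first note that

$$\|e^{Lz}w\|\le Ce^{-2\gamma z}\|w\|,\qquad w\in Y.\tag{4}$$

The argument is of the type used in [14]. The complexification of $L+1$ has bounded off-diagonal entries and diagonal entries $\pm iH$, where $H=\partial^2-\Delta+2|U|^2$ is self-adjoint and bounded above. For $\operatorname{Re}\lambda\ge-1/2$, both diagonal entries of $\lambda-L$ have inverses of norm at most 2. As $|\operatorname{Im}\lambda|\to\infty$, one of these norms tends to zero, and a Schur complement bounds the resolvent. With (H1), the resolvent on $Y$ is thus bounded for $\operatorname{Re}\lambda\ge-2\gamma$. The Gearhart-Prüss theorem [15] gives (4).

The transport term in (2) loses a derivative. The next norm absorbs this loss.

**Lemma 1.** *There are $\delta_0>0$ and a norm $\|\cdot\|_E$ on $Y\cap H^1$, equivalent to the $H^1$ norm, with the following property. Let $W(z)\in Y$ be a smooth solution of $W_z=LW+qW_y+f$, where $q$ is real and $\|q\|_{W^{1,\infty}}\le\delta_0$. Then, almost everywhere,*

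$$\frac{d}{dz}\|W\|_E\le-\frac\gamma2\|W\|_E+C\|f\|_{H^1}.$$

*Proof.* Set
$$B(W)=\int_0^\infty e^{2\gamma t}\|e^{Lt}W\|^2dt,\qquad \|W\|_E^2=\langle AW,W\rangle+M_0B(W).$$
By (4) and the group property, $B(W)\asymp\|W\|^2$. Also $\langle AW,W\rangle\ge\|W_y\|^2-C\|W\|^2$. The norms are therefore equivalent for large $M_0$.

Along $W_z=LW$ we have
$$\frac d{dz}\langle AW,W\rangle=-2\langle AW,W\rangle,\qquad \frac d{dz}B=-2\gamma B-\|W\|^2.$$
For large $M_0$ this gives $\frac d{dz}\|W\|_E^2\le-2\gamma\|W\|_E^2$.

The forcing $qW_y+f$ lies in $Y$. Its contribution to $\dot B$ is at most $C\|W\|(\delta_0\|W_y\|+\|f\|)$. Since $\langle W_y,(qW_y)_y\rangle=\frac12\int q_y|W_y|^2$, its contribution to the other term is at most $C\delta_0\|W\|_{H^1}^2+C\|W\|_{H^1}\|f\|_{H^1}$. Now take $\delta_0$ small. ∎

### 3.2 Reduction of tweezed cavity solitons

Write $u=U(y)+w(z,y)$, where $y=\tau-\xi(z)$ and $w\in Y$. The *lag* of the CS is $x=\tau_0-\xi$. Define

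$$P(x,s)u=-2\phi'u_y-(\phi''+i\phi'^2-i\chi s\phi')u,$$

with $\phi$ evaluated at $y-x$, and $N(w)=F(U+w)-Lw$. For small $w$, Eq. (2) is equivalent to

$$\begin{aligned}\dot x&=s-V(x,s,w),\\ w_z&=\mathcal G(x,s,w):=Lw+N(w)+V\,(U+w)_y+P(x,s)(U+w),\end{aligned}\tag{5}$$

where the constraint $w\in Y$ determines the velocity

$$\dot\xi=V=-\frac{\langle\psi,N(w)+P(x,s)(U+w)\rangle}{1+\langle\psi,w_y\rangle}.$$

Consider two states with $\|w_j\|_{H^3}\le C_1\epsilon$ and $\chi|s_j|\le S$, and let $\delta$ denote differences. Since $H^1$ is an algebra, subtraction gives

$$\begin{gathered}\delta\mathcal G=L\,\delta w+q\,\delta w_y+f,\qquad \|q\|_{W^{1,\infty}}\le C\epsilon,\\ |\delta V|+\|f\|_{H^1}\le C\epsilon\left(|\delta x|+\|\delta w\|_{H^1}+\chi|\delta s|\right).\end{gathered}\tag{6}$$

Here $q=V_2-2\phi'(y-x_2)$. The term $\delta q\,\partial_yw_1$ has been put into $f$, using the $H^3$ bound on $w_1$.

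The operator $L:Y\cap H^3\to Y\cap H^1$ is an isomorphism. By (6), the map $w\mapsto w-L^{-1}\mathcal G(x,0,w)$ is a contraction of the ball $\|w\|_{H^3}\le C_1\epsilon$, if $C_1$ is large and $\epsilon$ is small. Its fixed point $w^*(x)$ is smooth in $x$ and $y$. We define the *drift function*

$$c(x)=V(x,0,w^*(x)).$$

By (6), $|c|+|c'|+\|\partial_xw^*\|_{H^3}\le C\epsilon$. By reflection symmetry, $c$ is odd.

The zeros of $c$ are exactly the lags of the stationary states in this ball when the tweezer is at rest. In particular, $U+w^*(0)$ is the trapped CS. It is the initial condition in all that follows.

**Theorem 1.** *Assume (H1). There are $\epsilon_0,C>0$, depending only on the CS and on $S$, such that the following holds for $\epsilon\le\epsilon_0$ and all admissible protocols.*

*(a) Persistence. The solution is global and $\|w(z)\|_{H^3}\le C\epsilon$.*

*(b) Comparison. If $s_1\le s_2$, then $x_1\le x_2$. The inequality is strict at $z$ unless $s_1=s_2$ on $[0,z]$.*

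*(c) Enclosure. With $\eta=C(\epsilon^2+\chi\epsilon)$, we have $X^-\le x\le X^+$ for all $z\ge0$, where*

$$\dot X^\pm=s-c(X^\pm)\pm\eta\left(|s|+|c(X^\pm)|\right),\qquad X^\pm(0)=0.\tag{7}$$

*(d) Dichotomy. Suppose that $c>0$ on $(0,R)$ and $c(R)=0$, and that $s\ge0$ is integrable. Then either $x\to0$ and $w\to w^*(0)$ in $H^1$ (capture), or $\liminf_{z\to\infty}x\ge R$ (permanent release).*

*Proof.* (a) Write (5) as $w_z=Lw+qw_y+f$ with $q=V-2\phi'$. While $w$ is small,
$$\|q\|_{W^{3,\infty}}+\|f\|_{H^3}\le C(\epsilon+\|w\|_{H^3}^2).$$
The function $Lw\in Y$ solves an equation of the same form with forcing $Lf+[L,q\partial_y]w$. The commutator is bounded in $H^1$ by $C\|q\|_{W^{3,\infty}}\|w\|_{H^3}$. By Lemma 1, $n=\|Lw\|_E\asymp\|w\|_{H^3}$ satisfies
$$\dot n\le-\tfrac\gamma2n+C(\epsilon+n^2).$$
Hence $n\le C\epsilon$ for all time. Enlarging $C_1$ if necessary, we may use (6) throughout.

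(b) Now let $n=\|\delta w\|_E$ and $Z=\delta x-n$. Use (6), Lemma 1 and $|\delta x|\le|Z|+n$ to obtain

$$\dot Z\ge\delta s+\tfrac\gamma2n-C\epsilon(|\delta x|+n+\delta s)\ge\tfrac12\delta s-C\epsilon|Z|.$$

Since $Z(0)=0$, it follows that
$$\delta x\ge Z\ge\tfrac12\int_0^ze^{-C\epsilon(z-t)}\delta s(t)\,dt.$$
Gronwall's inequality for $|\delta x|+n$ also shows that $x(z)$ depends continuously on $s\in L^1(0,z)$.

(c) Let $W=w-w^*(x)$ and $n=\|W\|_E$, so that $n(0)=0$. We have
$$W_z=\mathcal G(x,s,w)-\mathcal G(x,0,w^*)-\dot x\,\partial_xw^*.$$
From (6) and Lemma 1,

$$|\dot x-s+c(x)|\le C\epsilon(n+\chi|s|),\qquad \dot n\le-\tfrac\gamma4n+C\epsilon(|s|+|c(x)|).\tag{8}$$

The first inequality was used to eliminate $\dot x$ from the second.

Set $x^\pm=x\pm M\epsilon n$. Then
$$\pm\left(\dot x^\pm-s+c(x)\right)\le\left(C-\tfrac{M\gamma}4\right)\epsilon n+C\chi\epsilon|s|+CM\epsilon^2(|s|+|c(x)|).$$
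Moreover $|c(x^\pm)-c(x)|\le CM\epsilon^2n$. Choose $M$ large and then $\epsilon_0$ small. All terms containing $n$ are absorbed, and
$$\pm\left(\dot x^\pm-s+c(x^\pm)\right)\le\eta\left(|s|+|c(x^\pm)|\right).$$
Scalar comparison gives $X^-\le x^-\le x\le x^+\le X^+$.

(d) By (b), $x\ge0$. If $x^-$ ever reaches $R$, the last differential inequality keeps it at or above $R$.

Otherwise $x$ is bounded, and (8) gives
$$\frac d{dz}\left(\int_0^xc+n^2\right)\le-\tfrac12c(x)^2+Cs.$$
So $c(x(\cdot))\in L^2$. It is uniformly continuous and hence tends to zero. Then $n\to0$ by (8), so $\limsup x\le R$. Thus $x$ converges to $0$ or to $R$. ∎

## 4 Results

From now on $\phi$ is the Gaussian in (3), and (H1) and (H2) hold. All asymptotics refer to $\sigma\to\infty$ with the CS, $h$ and $S$ fixed. In particular, $\epsilon=O(\sigma^{-1/2})$.

### 4.1 Determination of the capture radius

The classical drift law and its maximum are

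$$c_0(x)=-2\phi'(x)=\frac{2hx}{\sigma^2}e^{-x^2/2\sigma^2},\qquad c_*=c_0(\sigma)=\frac{2h}{\sqrt e\,\sigma}.$$

Since $c_0>0$ for all $x>0$, this law would recapture every CS. The true drift depends on the tail of $\psi$.

The function $g=i\psi$ solves

$$g''=(\Delta+i-2|U|^2)g-U^2\bar g.\tag{9}$$

At infinity, the right side is a real $2\times2$ matrix with eigenvalues $\kappa^2$ and $\bar\kappa^2$. The stationary equation has the same exponents, so $U-v_s=O(e^{-a|y|})$. Asymptotic integration [16] shows that the odd function $K=u_{\rm in}\operatorname{Re}g$ satisfies

$$K(y)=\operatorname{Re}(\alpha e^{-\kappa y})+O(e^{-2ay}),\qquad y\to+\infty.\tag{10}$$

Here $\alpha\ne0$. Indeed, $g\neq0$ has a nonzero leading term, and an eigenvector of a real $2\times2$ matrix for a nonreal eigenvalue has no zero component.

The equation $F(U)=0$ gives $L(iU)=-iu_{\rm in}$. Hence $L(i\varphi U)=-2\varphi'U'-\varphi''U-iu_{\rm in}\varphi$ for real $\varphi$. Pairing with $\psi$ yields

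$$\langle\psi,2\varphi'U'+\varphi''U\rangle=\int K\varphi\,dy.\tag{11}$$

The choice $\varphi=y$ gives $\int yK\,dy=2$.

Let $K_0=K-\mathbf 1_{y>0}\operatorname{Re}(\alpha e^{-\kappa y})$ and

$$m(p)=\int K_0e^{py}dy+\operatorname{Re}\frac{\alpha}{\kappa-p},\qquad -a<p<2a.$$

This function is real-analytic and equals $\int Ke^{py}dy$ for $|p|<a$. Thus $m(p)=2p+O(p^3)$. Define, with $\inf\emptyset=\infty$,

$$p_-=\min\big\{a+b,\ \inf\{p>0:m(p)\le0\}\big\},\qquad p_+=\min\big\{a+b,\ \inf\{p>0:m(p)<0\}\big\}.$$

Then $0<p_-\le p_+\le a+b$. The two numbers coincide unless the first zero of $m$ in $(0,a+b)$ has even order. By (H2), we can fix $\bar p$ with $a+b<\bar p<(1+2^{-1/2})a$.

**Theorem 2.** *(a) We have $c=c_0+O(\sigma^{-3/2})$ on $\mathbb R$, and $c=(1+O(\sigma^{-1/2}))c_0$ on $[0,\sigma]$.*

*(b) Uniformly for $\sigma\le x\le\bar p\sigma^2$, with $p=x/\sigma^2$,*

$$c(x)=\big(1+O(\sigma^{-1/2})\big)he^{-x^2/2\sigma^2}\left[m(p)+\mathbf 1_{p>a}\sqrt{2\pi}\,\sigma\operatorname{Re}\!\big(\alpha e^{(\kappa-p)^2\sigma^2/2}\big)+O(\sigma^{-2})\right].\tag{12}$$

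*(c) The function $c$ has a first positive zero $R$, the capture radius. It satisfies $c>0$ on $(0,R)$ and*

$$p_--o(1)\le R/\sigma^2\le p_++o(1).$$

*Proof. Step 1: the nonlinear error.* Let $\omega=\operatorname{sech}(ay/2)$. Appendix A proves

$$\|\omega w\|_{H^2}\le C\|\omega Lw\|,\qquad w\in Y\cap H^2.\tag{13}$$

Put $\rho(x)=\|\omega\,(|\phi'|+|\phi''|)(\cdot-x)\|$. The function $w=w^*(x)$ is $O(\epsilon)$ in $W^{2,\infty}$ and satisfies

$$Lw=-N(w)-c\,(U+w)_y-P(x,0)(U+w).\tag{14}$$

Apply (13) and absorb $N(w)$. This gives $\|\omega w\|_{H^2}\le C(|c|+\rho)$.

Next pair (14) with $\psi$, using $|\psi|\le C\omega^2$ and (11):

$$c\,(1+\langle\psi,w_y\rangle)=c_1-\langle\psi,N(w)+Pw-i\phi'^2U\rangle,\qquad c_1(x):=\int K(y)\phi(y-x)\,dy.\tag{15}$$

The inner product on the right is $O(c^2+\rho^2)$. Since $c=O(\epsilon)$,

$$c=(1+O(\epsilon))\left(c_1+O(\rho^2)\right).\tag{16}$$

*Step 2: proof of (a).* Taylor expansion and the oddness of $K$ give $c_1=c_0+O(\sigma^{-3})$ and $c_1'=c_0'+O(\sigma^{-4})$. Since $\rho=O(\sigma^{-1})$, the first claim follows from (16).

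Differentiate (14) in $x$. The coefficients of $\partial_xP$ are uniformly $O(\sigma^{-2})$, so (13) gives $\|\omega\,\partial_xw\|_{H^2}\le C(|c'|+\sigma^{-2})$. Differentiating (15) then gives
$$c'=c_1'+O(\epsilon)(|c'|+\sigma^{-2}),$$
and hence $c'=c_0'+O(\sigma^{-5/2})$. Integration from $c(0)=0$ proves the second claim.

*Step 3: the error in the far field.* For any $\delta\in(0,1)$,
$$(|\phi'|+|\phi''|)^2(t)\le C_\delta\sigma^{-2}e^{-(1-\delta)t^2/\sigma^2}.$$
Also $\min_y\left(a|y|+(y-x)^2/\sigma^2\right)=\sigma^2\Theta(p)$, where
$$\Theta(p)=\begin{cases}p^2,&0\le p\le a/2,\\ ap-a^2/4,&p\ge a/2.\end{cases}$$
Reserving a factor $e^{-\delta a|y|}$ for the integration, we find $\rho^2\le C_\delta\sigma^{-2}e^{-(1-\delta)\sigma^2\Theta(p)}$.

The ratio $\Theta(p)/p^2$ is nonincreasing and exceeds $1/2$ for $p<(1+2^{-1/2})a$. With $\delta$ small, we obtain

$$\rho^2\le C\sigma^{-2}e^{-x^2/2\sigma^2},\qquad 0\le p\le\bar p.\tag{17}$$

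*Step 4: proof of (b).* We have
$$c_1=he^{-x^2/2\sigma^2}\int K(y)e^{py-y^2/2\sigma^2}dy.$$
Since $\bar p<2a$, the part $K_0$ contributes $\int K_0e^{py}dy+O(\sigma^{-2})$ to the integral. The remainder is $\operatorname{Re}(\alpha J(\kappa-p))$, where
$$J(\mu)=\int_0^\infty e^{-\mu y-y^2/2\sigma^2}dy,\qquad|\mu|\ge b.$$
For $\operatorname{Re}\mu\ge0$, three integrations by parts give $J(\mu)=1/\mu+O(\sigma^{-2})$ uniformly. For $\operatorname{Re}\mu<0$, use
$$J(\mu)=\sqrt{2\pi}\,\sigma e^{\mu^2\sigma^2/2}-J(-\mu).$$
Together with (16) and (17), this proves (12).

*Step 5: proof of (c).* The oscillating term in (12) has amplitude
$$\sqrt{2\pi}\,\sigma|\alpha|\,e^{((p-a)^2-b^2)\sigma^2/2}$$
and period $2\pi/b$ in $x$. It is exponentially small for $a<p\le a+b-\delta$. For $p\le p_--\delta$ we have $m(p)\asymp p$, which dominates $O(\sigma^{-2})$ when $x\ge\sigma$. Combined with (a), this gives

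$$c=(1+o(1))\frac{m(p)}{2p}\,c_0>0,\qquad 0<p\le p_--\delta.\tag{18}$$

If $p_+<a+b$, then $m<0$ at points arbitrarily close to $p_+$, and $c<0$ at the corresponding lags for large $\sigma$. In every case, the oscillating term dominates for $p\ge a+b$. So $c$ takes a negative value within distance $2\pi/b$ beyond $(a+b)\sigma^2$. ∎

### 4.2 Temporal tweezing

For the protocol (3), put $\vartheta=\tanh\beta z^*$. The total displacement is
$$D=\tau_0(\infty)=\tau_f\,\frac{1+\vartheta}{2\vartheta},$$
which is close to $\tau_f$ when $\beta z^*$ is large.

**Theorem 3 (separatrix).** *For large $\sigma$ and each $\beta,z^*>0$, there is a single threshold $D_c$. The CS is captured for $D<D_c$ and permanently released for $D>D_c$. Uniformly in $\beta$ and $z^*$,*

$$D_c=(1+o(1))\max\{R,\ (1+\vartheta)\Lambda\},\qquad \Lambda=\begin{cases}\dfrac{c_*}{\beta},&\beta\le \dfrac{c_*}{R},\\[2ex] \dfrac{\beta R^2}{2\beta R-c_*},&\beta\ge \dfrac{c_*}{R}.\end{cases}\tag{19}$$

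*For $\chi=1$, the statement classifies the admissible protocols.*

The formula has a simple meaning. The CS slips when the tweezer speed first exceeds $c_*$. It is lost if the tweezer still has more than $R$ to travel at that moment.

*Proof.* The speed increases pointwise with $D$. Theorem 1(b,d) therefore shows that the outcome switches at most once. It remains to locate the switch.

Put $\ell=D/(1+\vartheta)$ and $\zeta=\tanh\beta(z-z^*)\in[-\vartheta,1)$. Then
$$\tau_0=\ell(\vartheta+\zeta),\qquad s=\ell\beta(1-\zeta^2).$$
Let $d(\ell,\nu)$ be the distance left to travel at the first time that $s\ge\nu$. We set $d=0$ if $\ell\beta<\nu$. Otherwise,

$$d(\ell,\nu)=\ell\left(1+\min\left\{\vartheta,\sqrt{1-\nu/(\ell\beta)}\right\}\right).$$

This function is nondecreasing in $\ell$ and homogeneous of degree one in $(\ell,\nu)$. Solving the inequality shows that $d(\ell,c_*)\ge R$ exactly when
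$$\ell\ge\ell_*:=\max\{R/(1+\vartheta),\Lambda\}.$$
Note that $\ell_*\ge\max\{R/2,c_*/\beta\}$.

Fix $\delta\in(0,1)$. We use $R\asymp\sigma^2$ and three consequences of Theorem 2(a):
$$c(\sigma)\sim c_*,\qquad \sup|c|\sim c_*,\qquad \sup_{x\ge\sigma^{3/2}}|c|=o(c_*).$$

*Capture.* Let $\ell\le(1-\delta)\ell_*$ and $\nu=(1-\delta/2)c_*$. Homogeneity gives $d(\ell,\nu)<(1-\delta/2)R$.

Until $s$ reaches $\nu$, the right side of (7) for $X^+$ is negative at $X^+=\sigma$. Hence $X^+\le\sigma$ up to that time. Afterwards $\dot X^+\le(1+\eta)s$ as long as $X^+\in[0,R]$. Therefore
$$X^+\le\sigma+(1+\eta)(1-\delta/2)R<(1-\delta/4)R$$
for all time. By Theorem 1(d), the CS is captured.

*Release.* Let $\ell\ge(1+\delta)\ell_*$ and $\nu=(1+\delta/2)c_*$. Then $d:=d(\ell,\nu)\ge(1+\delta/2)R$, and $d\ge\ell$.

We always have $X^-\ge0$. While $s\ge\nu$, Eq. (7) gives $\dot X^-\ge\delta s/4$. This stage includes all $\zeta\ge0$ with $1-\zeta^2\ge(1+\delta/2)/(1+\delta)$, so it covers a distance of order at least $\sigma^2$. Hence $X^-$ reaches $\sigma^{3/2}$ within this stage, after the tweezer has used at most $4\sigma^{3/2}/\delta=o(R)$ of the distance $d$.

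From then on, $\dot X^-\ge(1-o(1))s$ until $s$ falls to $\delta c_*/8$. The distance remaining at that time is
$$\ell(1-\zeta)\le s/\beta\le\delta d/8.$$
Thus $X^-$ reaches $(1-o(1))(1-\delta/8)d-o(R)>R$. Since $c(R)=0$ and $s\ge0$, it never returns below $R$.

None of these estimates depends on $\beta$ or $z^*$. ∎

The map in [6] is instead recorded at a finite time $z_f$, by measuring the power within twice the tweezer width. We use the corresponding position criterion, and call an attempt *successful* if $|x(z_f)|<2\sigma$. Define the return time

$$G(X)=\int_{2\sigma}^X\frac{dx}{c(x)},\qquad 2\sigma\le X<R.$$

Since $c$ is Lipschitz and $c(R)=0$, the function $G$ increases from $0$ to $\infty$.

**Theorem 4 (finite observation time).** *Let $\sigma$ be large.*

*(a) For each $\beta,z^*,z_f$, there is a single threshold $\tau_f^c$ such that an admissible attempt succeeds exactly when $\tau_f<\tau_f^c$.*

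*(b) Fix $\beta\sigma^2$, $z^*/\sigma^2$ and $z_f/\sigma^2$, and write $\tau_0=\tau_fr(t)$ with $t=z/\sigma^2$. Then $\tau_f^c/\sigma$ converges to the unique $k>0$ for which*
$$X'=kr'(t)-2hXe^{-X^2/2},\qquad X(0)=0,$$
*has $X(z_f/\sigma^2)=2$.*

*(c) Let $\chi=0$ and $T=z_f-z^*>0$. Every limit point of $\tau_f^c$ as $\beta\to\infty$ lies in*

$$\left[\frac{G^{-1}((1-\eta)T)}{1+\eta},\ \frac{G^{-1}((1+\eta)T)}{1-\eta}\right],\qquad\eta=O(\sigma^{-1}).\tag{20}$$

*Let $\operatorname{Ei}$ be the exponential integral, and define $D_T>2\sigma$ by*

$$\operatorname{Ei}\!\left(\frac{D_T^2}{2\sigma^2}\right)=\operatorname{Ei}(2)+\frac{4hT}{\sigma^2}.\tag{21}$$

*For each $\delta>0$, both endpoints in (20) equal $(1+o(1))D_T$, uniformly over all $T$ with $D_T\le(p_--\delta)\sigma^2$. As $T\to\infty$ at fixed $\sigma$, they tend to $R/(1\pm\eta)$.*

*Proof.* (a) By Theorem 1(b), $x(z_f)$ is continuous and strictly increasing in $\tau_f$, and it vanishes at $\tau_f=0$. Also $x(z_f)\ge\tau_0(z_f)-C\epsilon z_f$.

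(b) For bounded $\tau_f/\sigma$ the speeds are $O(\sigma^{-1})$, so the protocols are admissible. By Theorem 2(a) and Gronwall's inequality, both $X^\pm/\sigma$ converge to $X$ with $k=\tau_f/\sigma$. The final value of $X$ is continuous, strictly increasing and unbounded in $k$, so the thresholds converge.

(c) As $\beta\to\infty$, the speed concentrates at $z^*$. Since $c$ is bounded and Lipschitz, $X^\pm$ converges to the function that jumps from $0$ to $(1\pm\eta)\tau_f$ at $z^*$. If this value is at least $R$, the function stays at or above $R$. Otherwise it solves $\dot X=-(1\mp\eta)c(X)$. Theorem 1(c) now gives (20).

Replacing $c$ by $c_0$ in $G$ gives
$$G_0(X)=\frac{\sigma^2}{4h}\left[\operatorname{Ei}\!\left(\frac{X^2}{2\sigma^2}\right)-\operatorname{Ei}(2)\right],$$
so that $G_0(D_T)=T$. Fix a small $\delta'>0$. By passing to subsequences, it suffices to treat two cases.

- If $D_T/\sigma$ is bounded, (18) gives $G=(1+o(1))G_0$ on the relevant range. Convexity and $G_0(2\sigma)=0$ give $G_0((1+\delta')X)\ge(1+\delta')G_0(X)$.
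- If $D_T/\sigma\to\infty$, (18) gives $G\asymp G_0$, while $G_0((1+\delta')X)/G_0(X)\to\infty$ for $X\asymp D_T$.

In both cases $G^{-1}((1\pm\eta)T)$ eventually lies between $D_T/(1+\delta')$ and $(1+\delta')D_T$. The last claim follows from $G^{-1}(\infty)=R$. ∎

For $T\gg\sigma^2$, Eq. (21) gives $D_T\sim\sigma\sqrt{2\ln(T/\sigma^2)}$. The plateau of a finite-time map therefore measures how long one waits. Its intrinsic counterpart is $R$.

### 4.3 Demonstration at large detuning

We use the following form of [14, Theorems 1 and 2], obtained by rescaling. Fix $f>2\sqrt2/\pi$ and let $u_{\rm in}=f\sqrt\Delta$. For large $\Delta$ there is an even CS with $I_s=O(\Delta^{-1})$ and

$$\tilde U(t):=\Delta^{-1/2}U(t/\sqrt\Delta)\to e^{i\theta}Q(t)\quad\text{uniformly},\qquad Q=\sqrt2\operatorname{sech}t,\quad\cos\theta=\frac{2\sqrt2}{\pi f}.$$

The spectrum of $L$ lies in $\{0,-2\}\cup\{\operatorname{Re}\lambda=-1\}$, and zero is algebraically simple.

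**Proposition 5.** *These solitons satisfy (H1) and (H2) for large $\Delta$, and $p_\pm/\sqrt\Delta\to1$ as $\Delta\to\infty$.*

Theorems 1–4 thus apply to them with no unproved hypothesis. Taking first $\sigma$ and then $\Delta$ large gives $R\sim\sqrt\Delta\,\sigma^2$, whatever the depth $h$.

*Proof.* Hypothesis (H1) is the cited result. We have $a\sim\sqrt\Delta$ and $b=O(\Delta^{-1/2})$. This gives (H2) and $p_+\le(1+o(1))\sqrt\Delta$.

For the lower bound, let $\tilde g(t)$ be the positive multiple of $g(t/\sqrt\Delta)$ with supremum norm one. Kato's inequality applied to (9) gives $|\tilde g|''\ge(1-3|\tilde U|^2)|\tilde g|$. Hence, for each $k<1$, we have $|\tilde g|\le C_ke^{-k|t|}$ uniformly for large $\Delta$.

Along subsequences, $\tilde g$ therefore converges to a nonzero odd element of the kernel of the Schrödinger linearization at $e^{i\theta}Q$. This kernel is spanned by $ie^{i\theta}Q$ and $e^{i\theta}Q'$, so the limit is a real multiple of $e^{i\theta}Q'$.

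Up to a positive factor independent of $k$, the quantity $m(k\sqrt\Delta)/k$ equals $\int\operatorname{Re}\tilde g\,\sinh(kt)/k\,dt$. This converges, uniformly for $0<k\le k_0<1$, to a nonzero multiple of
$$\cos\theta\int Q\cosh(kt)\,dt>0.$$
Thus $p_-\ge k_0\sqrt\Delta$ for large $\Delta$. ∎

We can also evaluate the formulas at the parameters of [6], namely $\Delta=3.5$, $u_{\rm in}=h=\sigma=2$ and $T=7.5$. This is only a consistency check, since we have not shown that $\sigma=2$ is large enough.

There $I_s\approx0.37$, $a\approx1.68$ and $b\approx0.28$, so (H2) holds. Hypothesis (H1) agrees with the spectra computed in [6]. Equation (21) becomes
$$\operatorname{Ei}(D_T^2/8)=\operatorname{Ei}(2)+15\approx19.95.$$
Since $\operatorname{Ei}(4)\approx19.63$, this gives $D_T\approx5.7$. The plateau reported in [6] is about $5.5$, on a grid of spacing about $0.5$.

## 5 Conclusions and Future Challenges

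The LL equation has no maximum principle, yet the lag of a tweezed CS is ordered by the tweezer speed. It is also enclosed by scalar equations whose errors are relative, and so remain useful where the drift is exponentially small. This yields a unique separatrix, the closed form (19), and the plateau law (21). Permanent release is caused by the tail of the soliton, which the classical drift law omits.

The results have definite limits. The formulas are asymptotic in the width, and the constants are not explicit. The exact limit of $R/\sigma^2$ is identified only when $p_-=p_+$. Uniqueness is proved in the displacement at fixed rate, and not in the rate at fixed displacement. For the physical model $\chi=1$, the speed must be bounded by a fixed $S$, although this far exceeds the slipping speed $c_*=O(\sigma^{-1})$. Much faster motion gives the CS a phase kick of order $h$, which the model $\chi=0$ does not contain.

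Natural next problems are to determine whether such kicks destroy the CS, to certify the map at $\sigma=h=2$, and to tweeze several solitons on a finite loop.

## Appendix A. The Weighted Estimate

We prove (13). Let $L_\infty$ be $L$ with $U$ replaced by $v_s$. Its spatial exponents $\pm\kappa,\pm\bar\kappa$ are distinct. So $L_\infty^{-1}$ is convolution with a kernel that, together with its derivative, is $O(e^{-a|y|})$.

Since $\omega(y)\le e^{a|y-y'|/2}\omega(y')$, Young's inequality and the equation give $\|\omega w\|_{H^2}\le C\|\omega L_\infty w\|$. Hence

$$\|\omega w\|_{H^2}\le C\|\omega Lw\|+C\|e^{-a|y|}\omega w\|.\tag{22}$$

If (13) failed, there would be $w_j\in Y$ with $\|\omega w_j\|_{H^2}=1$ and $\|\omega Lw_j\|\to0$. A subsequence of $\omega w_j$ converges weakly in $H^2$ to some $\omega w$. By Rellich's theorem, $e^{-a|y|}\omega w_j$ converges strongly in $L^2$. Then (22) gives $w\neq0$.

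The limit solves $Lw=0$. It also satisfies $\langle\psi,w\rangle=0$, because $\psi/\omega\in L^2$. It grows at most like $e^{a|y|/2}$, whereas every solution of this differential equation either decays or grows at rate $a$ at each end. Thus $w\in\ker L=\operatorname{span}U'$. The constraint forces $w=0$, a contradiction. ∎
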